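\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
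\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nonlinear transverse stability of solitary waves]{Nonlinear transverse stability of smooth solitary waves in a two-dimensional Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study line solitary waves of the CH-KP equation on the plane and on cylinders. At every amplitude, spectral stability is shown to imply nonlinear orbital and asymptotic stability, for as long as the fluid velocity stays below the speed of the wave. The perturbation has to be small only in the energy norm, and neither localization nor a bound on the slope is assumed. The spectral hypothesis holds for small waves on all these domains and for arbitrary waves on narrow cylinders. For perturbations of size $\eps$, the condition on the velocity cannot fail before slopes of both signs of order $\eps^{-2}$ have formed, nor, for smooth data, before a time of order $\eps^{-1}$.
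\end{abstract}

\maketitle

\section{Introduction}

The two-dimensional Camassa--Holm equation, called {\em the CH-KP equation},
\begin{equation}\label{CHKP}
(u_t-u_{txx}+3uu_x-2u_xu_{xx}-uu_{xxx})_x+u_{yy}=0,
\end{equation}
describes nearly unidirectional waves in elastic plates \cite{Chen} and in shallow water \cite{GLLY}, where $u$ is a horizontal fluid velocity. Its $y$-independent solutions solve the Camassa--Holm (CH) equation \cite{CH} and may break in finite time \cite{CE}. On a constant background $k>0$ there is a smooth solitary wave $\phi(x-ct)$ for each speed $c>3k$. In one dimension these waves are orbitally stable \cite{CS}, and their asymptotic stability has recently been established by integrable methods \cite{CLLW}.

Transverse stability cannot be obtained from the variational argument of \cite{CS}. The transverse term enters the Hessian of the augmented energy with the wrong sign, as it does for the KP-II equation \cite{KP}, and creates infinitely many negative directions. Geyer, Liu and Pelinovsky \cite{GLP} studied the linearized problem in exponentially weighted spaces. They showed that long transverse modulations are damped at every amplitude and that small waves are linearly stable. They left nonlinear stability open, even for small waves. Other work on \eqref{CHKP} concerns local well-posedness and breaking \cite{GLLY}, the spectra of small periodic waves \cite{CFWX}, and the instability that occurs when the sign of $u_{yy}$ is reversed \cite{CJ}.

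Nonlinear transverse stability is known for only a few equations of this type. For KP-II it was proved by Mizumachi and Tzvetkov \cite{MT} on cylinders and by Mizumachi \cite{M1,M2} on the plane. Mizumachi and Shimabukuro \cite{MS} treated polynomially localized perturbations for the Benney--Luke equation. These two models are semilinear, and the proofs on the plane require more than smallness in the conserved norm. Among quasilinear models, Rousset and Sun proved nonlinear stability of small waves for the Euler--Poisson system in three dimensions \cite{RS2} and linear stability for gravity water waves \cite{RS1}. Equation \eqref{CHKP} is quasilinear and two-dimensional, and it has no smoothing in $x$.

{\em Our aim is a nonlinear stability theory for the line solitary waves of \eqref{CHKP} in the energy norm $\|v\|_{L^2}+\|v_x\|_{L^2}$.} We prove the following.
\begin{itemize}
\item At any amplitude, spectral stability implies orbital stability, uniformly in time, as long as $u\le c-\kappa$ for some fixed $\kappa>0$. If this persists for all time, the wave is asymptotically stable.
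\item The spectral hypothesis holds for small waves on the plane and on all cylinders, and for every wave on a sufficiently narrow cylinder.
\item The condition $u\le c-\kappa$ follows from a very weak one-sided bound on the slope. For smooth perturbations of size $\eps$ it holds automatically up to times of order $\eps^{-1}$.
\end{itemize}
The statement for all times is therefore conditional, as are those of \cite{Mie,BCM} for other fluid equations. The condition excludes stagnation points in the frame of the wave. It is not a smallness assumption, since $\max\phi=c-2k$. We do not prove that it persists forever, and we do not prove global existence.

The proof combines the weighted spaces of Pego and Weinstein \cite{PW94} with monotonicity formulas of the type in \cite{MM,dBM,EM}. Modulation parameters with bounded transverse frequencies, governed by a viscous system, are taken from \cite{M1,M2}. In \cite{M2,MS} one subtracts a small global solution of the same equation, which is not available here. We cut off the perturbation far ahead of the crest instead, and control the error by one monotonicity formula. A second formula, with a steep weight, recovers the derivative lost in the linear estimates. Pairs of virial estimates appear in \cite{KMM}, and the second formula plays the role of the damping estimates of shock wave theory \cite{MZ}.

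Section \ref{sec2} introduces the waves and states three theorems, which are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. Section \ref{sec6} lists the questions that remain.

\section{Smooth solitary waves}\label{sec2}

Let $\Y$ be $\R$ or $\R/\ell\mathbb Z$, let $\hat\Y$ be the corresponding set of wave numbers, and put $\Omega=\R\times\Y$ and $\cH^j=L^2(\Y;H^j(\R))$. We write $\|\cdot\|$ for the $L^2$ norm on $\Omega$ or $\Y$, and $\la\cdot,\cdot\ra$ for the $L^2$ pairing in $x$ alone. With $M=1-\p_x^2$ and $G=M^{-1}$, equation \eqref{CHKP} reads
\begin{equation}\label{evol}
u_t+uu_x+G\p_x\big(u^2+\tfrac12u_x^2\big)+GW_y=0,\qquad W_x=u_y .
\end{equation}
Fix $c>3k>0$ and set
$$
\nu_0=\sqrt{\frac{c-3k}{c-k}},\qquad \sigma=\nu_0^2\in(0,1),\qquad E(f)=\tfrac12\la f,Mf\ra,
$$
$$
\cS(f)=\int_\R\big(kf^2+\tfrac12f^3+\tfrac12ff_x^2\big)dx-(c-k)E(f).
$$
The solitary wave is $\phi=k+\psi$, where $\psi=\psi^{c,k}$ is the even positive critical point of $\cS$. It satisfies \cite[Section 2]{GLP}
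\begin{equation}\label{profile}
(\psi')^2=\psi^2\,\frac{c-3k-\psi}{c-k-\psi},\qquad (c-\phi)^2M\phi=k(c-k)^2,\qquad \max\psi=c-3k .
\end{equation}
Put $\psi_c=\p_c\psi$, $I=\int\psi\,dx$, $N=\int\psi^2dx$, $I'=\p_cI$ and $E'=\p_cE(\psi)$. The next lemma records the known parametric form of the wave \cite{J}.

\begin{lemma}\label{lem-wave}
Let $\sT=\tanh s$ and $\sS=\sech^2s$. Then
\begin{equation}\label{param}
\rho:=\frac{c-\phi}{c-k}=\frac{1-\sigma}{1-\sigma\sT^2},\qquad x=\frac{2s}{\nu_0}-2\,{\rm artanh}(\nu_0\sT),\qquad \frac{dx}{ds}=\frac{2\rho}{\nu_0}.
\end{equation}
Hence $\psi$ and its derivatives in $(x,c,k)$ are $O(e^{-\nu|x|})$ for every $\nu<\nu_0$, locally uniformly in $(c,k)$. Moreover, $I'>0$, $E'>0$ and $IE'>I'N$.
\end{lemma}

\begin{proof}
Formulas \eqref{param} give $\psi'=-\nu_0\sT\psi$ and $\sigma\sT^2=1-2k/(c-\phi)$, which is the first equation in \eqref{profile}. That equation yields, as in \cite{GLP},
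$$
I=2\int_0^{c-3k}\sqrt{\frac{r+2k}{r}}\,dr,\qquad E(\psi)=2\int_0^{c-3k}\frac{(c-3k-r)(r+k)}{\sqrt{r(r+2k)}}\,dr .
$$
Thus $I'=2/\nu_0$ and $E'=(c-3k)I'$. Finally, $N<(c-3k)I$ by \eqref{profile}.
\end{proof}

Oblique waves are also needed. For small $b,q\in\R$ put
$$
\Psi(x;b,q)=\psi^{\,c+b+q^2/2,\;k+q^2/2}(x).
$$
Then $u=k+\Psi(x-qy-(c+b)t;b,q)$ and $W=-q\Psi$ solve \eqref{evol}, because
\begin{equation}\label{oblique}
\cS'(\Psi)+q^2\Psi=bM\Psi .
\end{equation}

Linearizing \eqref{evol} at $\phi$ in the moving frame gives, at the transverse wave number $\eta$,
$$
\A_\eta=G(\p_xL+\eta^2\p_x^{-1}),\qquad L=c-3\phi+\phi''-\p_x(c-\phi)\p_x .
$$
We have $L\psi'=0$ and $L\psi_c=-M\psi$. We consider $\A_\eta$ on $L^2_\nu$ with domain $H^1_\nu$, where $H^j_\nu=e^{-\nu x}H^j(\R)$ and $0<\nu<\nu_0$. The operator $\p_x^{-1}=-\int_x^\infty$ is bounded from $H^j_\nu$ to $H^{j+1}_\nu$.

\begin{definition}\label{def-S}
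The wave is spectrally stable on $\Omega$ if $\A_\eta$ has no eigenvalue with $\re\lambda\ge0$ in $L^2_\nu$ for any $\eta\in\hat\Y\setminus\{0\}$.
\end{definition}

By Lemma \ref{lem-evans}, this does not depend on $\nu\in(0,\nu_0)$. {\em The first result gives two regimes in which the definition is satisfied.}

\begin{theorem}\label{th-spec}
{\rm (i)} There is $c_*>3k$ such that every wave with $3k<c<c_*$ is spectrally stable on the plane and on all cylinders.

{\rm (ii)} For every $c>3k$ there is $\ell_*>0$ such that the wave is spectrally stable on all cylinders of period $\ell<\ell_*$.
\end{theorem}

Part (i) is the small-amplitude conclusion of \cite{GLP}. We give a different proof, so that the nonlinear theory is self-contained.

\begin{definition}\label{def-sol}
A solution on $[0,T)$ is a pair $(u,W)$ satisfying \eqref{evol} such that $v(t,x,y)=u(t,x+ct,y)-\phi(x)$ and $v_x$ belong to $C([0,T);H^2(\Omega))$, and $W\in C([0,T);H^1(\Omega))$.
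\end{definition}

This corresponds to the regularity of the local theory in \cite{GLLY}; see also Lemma \ref{lem-local}. It is used only qualitatively. {\em The main result is that spectral stability implies nonlinear stability.}

\begin{theorem}\label{th-main}
Let $c>3k$ and $\kappa\in(0,2k)$, and let the wave be spectrally stable on $\Omega$. There are $\eps_0,C,\gamma>0$ with the following property. Let $u$ be a solution on $[0,T)$, $0<T\le\infty$, with $\eps:=\|u(0)-\phi\|_{\cH^1}\le\eps_0$ and
\begin{equation}\label{nostag}
u\le c-\kappa\quad\text{on }[0,T)\times\Omega .
\end{equation}
Then there are $a,b\in C^1([0,T);H^\infty(\Y))$ such that
\begin{equation}\label{zdef}
z(t,x,y):=u(t,x+ct+a(t,y),y)-k-\Psi\big(x;b(t,y),a_y(t,y)\big)
\end{equation}
satisfies
\begin{gather}
\sup_{t<T}\big(\|z\|_{\cH^1}+\|b\|+\|a_y\|+\|a_t\|\big)\le C\eps,\label{orb}\\
\int_0^T\big(\|e^{-|x|}z\|_{\cH^1}^2+\|b_y\|^2+\|a_{yy}\|^2\big)dt\le C\eps^2 .\label{decay}
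\end{gather}
Moreover, $\|u(t,x+ct+a(t,y),y)-\phi(x)\|_{\cH^1}\le C\eps$ for all $t<T$. If $T=\infty$, then
\begin{equation}\label{asym}
\int_{x>-\gamma t}(z^2+z_x^2)\,dx\,dy+\|c+b-c_+\|_{L^\infty}+\|a_y\|_{L^\infty}\to0\quad\text{as }t\to\infty,
\end{equation}
where $c_+=c$ on the plane, and $c_+$ is a constant with $|c_+-c|\le C\eps$ on a cylinder.
\end{theorem}

\begin{remark}
No weight, no $y$-derivative and no antiderivative of the data enters $\eps$, and the constants do not depend on $T$. If the slope blows up while \eqref{nostag} holds, the estimates remain valid up to the breaking time.
\end{remark}

{\em The third result verifies the condition \eqref{nostag}.} Put $\eps_j=\|v(0)\|_{\cH^j}+\|W(0)\|$ for $j=1,5$.

\begin{theorem}\label{th-verify}
Let the wave be spectrally stable on $\Omega$. There is $\tau>0$ such that the hypotheses of Theorem \ref{th-main} hold with $\kappa=k$ in each of the following cases.

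{\rm (i)} $0<\eps_1\le\tau$, and at each time $t<T$ at least one of the inequalities $u_x\le\tau\eps_1^{-2}$, $u_x\ge-\tau\eps_1^{-2}$ holds on $\Omega$.

{\rm (ii)} $v(0),W(0)\in H^\infty(\Omega)$, $0<\eps_5\le\tau$, and $T=\tau/\eps_5$. In this case a smooth solution exists on all of $[0,T)$.
\end{theorem}

\section{Proof of Theorem \ref{th-spec}}\label{sec3}

\subsection{Preliminary results}

Using $G\p_x^2=G-1$, we split
\begin{equation}\label{split}
\A_\eta=\A_\eta^0-\psi\p_x+\mathcal B,\qquad \A_\eta^0=(c-k)\p_x-2kG\p_x+\eta^2G\p_x^{-1},
\end{equation}
where $\mathcal Bv=-G(\psi'v)-G\p_x((2\psi-\psi'')v)$. On $L^2_\nu$, the operator $\A^0_\eta$ is a Fourier multiplier $\lambda_\eta(\xi)$, obtained by replacing $\p_x$ with $\zeta=i\xi-\nu$. As in \cite{GLP},
\begin{equation}\label{symbol}
-\frac{\re\lambda_\eta(\xi)}{\nu}=c-k-2k\,\frac{1-\nu^2-\xi^2}{|1-\zeta^2|^2}+\eta^2\,\frac{1-\nu^2+3\xi^2}{|\zeta|^2|1-\zeta^2|^2}\ \ge\ \gamma_\nu\big(1+\eta^2\la\xi\ra^{-4}\big).
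\end{equation}
Here $\la\xi\ra=(1+\xi^2)^{1/2}$, and $\gamma_\nu>0$ because $2k/(1-\nu^2)<c-k$.

The Liouville variable $s$ of CH scattering theory \cite{C01} makes the principal part of the eigenvalue problem constant.

\begin{lemma}\label{lem-normal}
Put $\p_x^{-1}v=\rho Y(s)$, $\Lambda=8\lambda/((c-k)\nu_0^3)$ and $\Upsilon^2=16\eta^2/((c-k)\sigma^2)$. Then $\A_\eta v=\lambda v$ becomes
\begin{equation}\label{normal}
\big(-Y'''+(4-12\sS)Y'\big)'+\Upsilon^2\rho^3Y=\Lambda\mathcal KY,
\end{equation}
where $\mathcal KY=Y'-\sigma(\frac14Y'''+2\sS Y'+\sS'Y)$.
\end{lemma}

\begin{proof}
Let $\Delta=1-\sigma\sT^2$ and $r=\rho'/\rho=-\Delta'/\Delta$, where primes denote $d/ds$. Then
$$
v=\frac{\nu_0}{2}(Y'+rY),\qquad \rho^2v_{xx}=\frac{\nu_0^3}{8}\big(Y'''+(2r'-r^2)Y'+\tfrac12(2r'-r^2)'Y\big).
$$
The identity $\rho^2-\frac\sigma4(2r'-r^2)=1-2\sigma\sS$ gives $\rho^2Mv=\frac{\nu_0}2\mathcal KY$. The CH equation can be written as $(Mu)_t+u(Mu)_x+2u_xMu=0$. Linearizing it and using $M\phi=k\rho^{-2}$, we get
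$$
\p_xLv=(c-k)\rho^{-1}\p_x\big(\rho^2Mv-\Delta v\big).
$$
Therefore
$$
\rho^2\p_xLv=\frac{(c-k)\sigma}{4}\big(\mathcal KY-\Delta Y'+\Delta'Y\big)'=\frac{(c-k)\sigma^2}{16}\big(-Y'''+(4-12\sS)Y'\big)' .
$$
It remains to multiply $\p_xLv+\eta^2\p_x^{-1}v=\lambda Mv$ by $\rho^2$.
\end{proof}

Equation \eqref{normal} also makes sense for $\sigma=0$, where it is the KP-II eigenvalue problem. Its characteristic polynomial at infinity is
$$
p(\mu)=4\mu^2-\mu^4+\Upsilon^2-\Lambda\mu\, n(\mu),\qquad n(\mu)=1-\sigma\mu^2/4 .
$$
Let $\re\Lambda\ge0$, $\Upsilon\in\R$ and $0\le\sigma<1$. There is no root in the strip $-2<\re\mu<0$: this follows from \eqref{symbol} if $\sigma>0$, and by continuity if $\sigma=0$. At $\Lambda=\Upsilon=0$ the roots are $-2,0,0,2$. Hence there is always exactly one root $\mu_1$ with $\re\mu_1\le-2$.

By the asymptotic theory of linear ODEs \cite{PW92}, there is a unique solution $Y_+\sim e^{\mu_1s}$ as $s\to+\infty$, and the Evans function
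$$
\cT(\Lambda,\Upsilon^2,\sigma)=\lim_{s\to-\infty}e^{-\mu_1s}Y_+(s)
$$
exists and is analytic near the above set of parameters.

\begin{lemma}\label{lem-evans}
For $\re\lambda\ge0$ and any $\nu\in(0,\nu_0)$, $\lambda$ is an eigenvalue of $\A_\eta$ if and only if $\cT=0$. The eigenspace is then one-dimensional and consists of functions in $\bigcap_jH^j_\nu$. If $\sigma\Upsilon=0$, then
\begin{equation}\label{evans}
\cT=\frac{3\mu_1^2(\mu_1+2)^2+\Upsilon^2}{3\mu_1^2(\mu_1-2)^2+\Upsilon^2}.
\end{equation}
In particular, the only eigenvalue of $\A_0$ with $\re\lambda\ge0$ is $0$, with eigenfunction $\psi'$.
\end{lemma}

\begin{proof}
The weight $e^{\nu x}$ is comparable to $e^{2\nu s/\nu_0}$, and the other three roots have nonnegative real parts. So only multiples of $Y_+$ are admissible at $+\infty$. If $\cT\ne0$, then $Y_+$ is not admissible at $-\infty$. If $\cT=0$, then $Y_+$ and its derivatives grow subexponentially there.

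When $\sigma\Upsilon=0$, substitution using $\sT'=\sS$ and $\sS''=4\sS-6\sS^2$ shows that
$$
Y=e^{\mu_1s}\Big(\sT^2-\mu_1\sT+\frac{\mu_1^2}{4}+\frac{\Upsilon^2}{12\mu_1^2}\Big)
$$
solves \eqref{normal}. The bracket does not vanish at $\sT=1$, since no nonzero solution decays faster than $e^{\mu_1s}$. This gives \eqref{evans}. For $\Upsilon=0$ we have $\cT=0$ only if $\mu_1=-2$, and $p(-2)=2(1-\sigma)\Lambda$.
\end{proof}

Both explicit cases are known: see \cite{Bur,APS} for $\sigma=0$ and \cite{CLLW} for the spectrum of $\A_0$.

\subsection{The high-frequency region}

The following lemma proves part (ii) of the theorem.

\begin{lemma}\label{lem-high}
If $\A_\eta$ has an eigenvalue with $\re\lambda\ge0$, then $|\eta|\le C_k(1+\nu_0^{-1}\|\psi\|_{H^3})^2$, where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Take $\nu=\nu_0/2$ and $f=e^{\nu x}v$, where $v$ is the eigenfunction. We take the real part of the scalar product of the equation for $f$ with $\la\p_x\ra f$. The term $\mathcal B$ contributes at most $C\|\psi\|_{H^3}\|f\|_{L^2}^2$. The term $-\psi\p_x$ becomes $-\psi f'+\nu\psi f$. Symmetrize its contribution in Fourier variables and use
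$$
\big|\xi'\la\xi\ra-\xi\la\xi'\ra\big|+\big(\la\xi\ra^{1/2}-\la\xi'\ra^{1/2}\big)^2\le C\la\xi-\xi'\ra^2 .
$$
It follows that this contribution is at most $\nu\int\psi|\la\p_x\ra^{1/2}f|^2+C\|\psi\|_{H^3}\|f\|_{L^2}^2$. Hence
$$
0\le\int_\R\Big\{\la\xi\ra\big[\re\lambda_\eta(\xi)+\nu(c-3k)\big]+C\|\psi\|_{H^3}\Big\}|\hat f|^2d\xi
$$
with an absolute constant $C$. Since $\nu\le\frac12$, formula \eqref{symbol} shows that for $\eta^2\ge64k$ the square bracket is at most $-\nu(2k+\frac16\eta^2\la\xi\ra^{-4})$. The claim follows because $2k\la\xi\ra+\frac16\eta^2\la\xi\ra^{-3}\ge C_k^{-1}|\eta|^{1/2}$.
\end{proof}

\subsection{The low-frequency region}

We now prove part (i). Let $\sigma$ be small and suppose that $\cT=0$ with $\re\Lambda\ge0$. By \eqref{param}, $\|\psi\|_{H^3}=O(\nu_0^{3/2})$. Lemma \ref{lem-high} therefore gives $|\Upsilon|\le C/\sigma$.

We first bound $\Lambda$ and $\Upsilon$ independently of $\sigma$. On the line $\mu=-1+i\xi$ we have $|n|\simeq1+\sigma|\mu|^2$ and
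$$
-\re\frac{p}{\mu n}=\re\Lambda+\frac{(3-\sigma)|\mu|^2+\frac\sigma4|\mu|^4}{|n|^2}+\Upsilon^2\,\frac{1+\frac\sigma4(3\xi^2-1)}{|\mu|^2|n|^2}.
$$
Thus $|p|\gtrsim|\mu|^3+\Upsilon^2/|\mu|$. The definition of $p$ then gives $|\Lambda n|\lesssim|p|$, and so
$$
|p|\gtrsim|\mu|^3+|\Upsilon|^{3/2}+|\Lambda|(1+\sigma|\mu|^2).
$$
Write \eqref{normal} as
$$
p(\p_s)Y=12(\sS Y')'+\Upsilon^2(1-\rho^3)Y-\sigma\Lambda\big((2\sS Y)'-\sS'Y\big),
$$
and estimate $\|e^sY\|_{H^1}$ by Plancherel's theorem. Since $1-\rho^3=O(\sigma)$ in $C^1$, we obtain
$$
1\lesssim\sup_\xi\frac{|\mu|^2+\sigma\Upsilon^2+\sigma|\Lambda\mu|}{|p|}\lesssim\big(|\Lambda|+|\Upsilon|^{3/2}\big)^{-1/3}+\sqrt\sigma .
$$
Hence $(\Lambda,\Upsilon)$ lies in a fixed compact set.

For $\sigma=0$, the zeros of \eqref{evans} satisfy $(\mu_1+1)^2=1\pm i\Upsilon/\sqrt3$. Inserting this into $p(\mu_1)=0$ gives
\begin{equation}\label{reson}
\Lambda=\pm\frac{4i\Upsilon}{\sqrt3}\sqrt{1\pm\frac{i\Upsilon}{\sqrt3}},
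\end{equation}
and these numbers have negative real part if $\Upsilon\ne0$. By continuity of $\cT$, only an arbitrarily small neighborhood of $\Lambda=\Upsilon=0$ remains.

There $\cT(\cdot,0,\sigma)$ has a double zero at $0$, by \eqref{evans}. By the Weierstrass preparation theorem, the zeros of $\cT$ are those of $\Lambda^2+\Upsilon^2(A_1\Lambda+A_0)$, where $A_0,A_1$ are real-valued analytic functions of $(\Upsilon^2,\sigma)$. Formula \eqref{reson} gives $A_1(0,0)=4/3$ and $A_0(0,0)=16/3$. Both coefficients stay positive nearby, so both zeros have negative real part when $\Upsilon\ne0$. This proves part (i). \qed

\section{Proof of Theorem \ref{th-main}}\label{sec4}

\subsection{Preliminary results}

Fix $\nu>0$ with
\begin{equation}\label{nu}
20\nu\le\nu_0,\qquad \frac{2k}{1-2\nu}<\frac{c+k}{2}.
\end{equation}
For small $(b,q)$, the function $\Psi$ and its derivatives are $O(e^{-10\nu|x|})$. Four parameters will be chosen at the end, in this order: $\eta_0\le1$ small, $\eta_1\ge1$ large, $R\ge1$ large, and $\delta$ small. Until then, the positive constants $C$ and $\gamma$ depend only on $c,k,\kappa,\Y$, while $C_1$ may also depend on $\eta_0$ and $\eta_1$.

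The kernels of $G$ and $G\p_x$ have modulus $\frac12e^{-|x|}$. So if $\omega>0$ and $|\omega'|\le\mu\omega$ with $\mu<1$, then for $j=0,1$,
\begin{equation}\label{Gbound}
\|\omega G\p_x^jf\|_{L^2_x}\le(1-\mu)^{-1}\|\omega f\|_{L^2_x},\qquad \|\omega G\p_x^jf\|_{L^2_x}\le C_\mu\|\omega f\|_{L^1_x}.
\end{equation}
Define bounded functionals on $L^2_\nu$ by
$$
\pi_2(f)=\frac{\la f,M\psi\ra}{E'},\qquad \pi_1(f)=-\frac1{E'}\Big\la f,M\int_{-\infty}^x\psi_c\Big\ra+\frac{I'^2}{2E'}\,\pi_2(f).
$$
They are dual to $\psi',\psi_c$, and they satisfy $\pi_2\A_0=0$ and $\pi_1\A_0=-\pi_2$. Therefore $\cP f=\pi_1(f)\psi'+\pi_2(f)\psi_c$ is a projection commuting with $\A_0$. Evenness of $\psi$ and Lemma \ref{lem-wave} give
\begin{equation}\label{visc}
B_1:=-\la\p_x^{-1}\psi_c,\psi\ra=\frac{II'}{2}>0,\qquad B_2:=-\pi_1(G\psi)=\frac{I'(IE'-I'N)}{2E'^2}>0 .
\end{equation}

\begin{lemma}\label{lem-semi}
On $L^2_\nu$, the semigroups $e^{t(\A_\eta-\cP)}$ decay exponentially, uniformly for $\eta$ near $0$. The semigroups $e^{t\A_\eta}$ decay exponentially, uniformly for $\eta$ in compact subsets of $\hat\Y\setminus\{0\}$.
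\end{lemma}

\begin{proof}
The operator $\rho\A^0_\eta$ is a bounded perturbation of the generator $(c-\phi)\p_x$. By \eqref{symbol}, it is strictly dissipative for the scalar product with weight $e^{2\nu x}/\rho$, so its semigroup decays exponentially. By \eqref{split}, $\A_\eta-\rho\A^0_\eta$ is compact.

A compact perturbation of such a generator generates a quasi-compact semigroup, and this semigroup decays exponentially if there is no eigenvalue with $\re\lambda\ge0$ \cite[Section V.3]{EN}. For $\A_\eta$ with $\eta\ne0$ this is our hypothesis. The operator $\A_0-\cP$ has only the eigenvalue $-1$ on the range of $\cP$. On the kernel of $\cP$ it has no eigenvalue with $\re\lambda\ge0$, by Lemma \ref{lem-evans}. Uniformity follows since $\A_\eta-\A_0$ is bounded and norm continuous in $\eta$.
\end{proof}

\subsection{Decomposition of the solution}

Let $\Pi$ be the Fourier projection in $y$ onto $|\eta|\le\eta_0$. It maps $L^1(\Y)$ to $L^2(\Y)$ and $L^2(\Y)$ to $L^\infty(\Y)$ with norms at most $C$. Let $\chi$ be a translate of a fixed smooth cutoff, with $0\le\chi\le1$, $\chi=1$ for $x\le R$, and $\chi=0$ for $x\ge R+1$. With $z$ given by \eqref{zdef}, put $Z=\chi z$.

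In place of orthogonality conditions, we define $a$ and $b$ by
\begin{equation}\label{mod}
a_t=b-\Pi\pi_1(Z),\qquad b_t=\Pi\pi_2(Z),\qquad a(0)=b(0)=0 .
\end{equation}
This is a locally Lipschitz ODE in $(\Pi L^2(\Y))^2$, and $z(0)=v(0)$. Put $q=a_y$ and $\alpha=a_t-b$. We work on an interval $[0,t]$ on which
\begin{equation}\label{boot}
e^{\nu R}\|z\|_{\cH^1}+\|b\|+\|q\|\le\delta .
\end{equation}
Then $b$, $q$ and $a_t$ are $O(\delta)$ in $L^2\cap L^\infty$. In particular, the solution of \eqref{mod} continues as long as \eqref{boot} holds.

Write $W(t,x+ct+a,y)=-q\Psi+w$ and $D=\p_y-q\p_x$. Below, $\Psi_t$ and $\Psi_y$ are the derivatives of $\Psi(x;b(t,y),q(t,y))$. Subtracting the equation of the oblique wave from \eqref{evol} gives
\begin{equation}\label{zeq}
z_t+Vz_x+\Psi_xz+P_x+GDw=\Sigma,\qquad w_x=Dz+\Psi_y,
\end{equation}
where
\begin{gather*}
V=k+\Psi+z-c-a_t,\qquad \Sigma=\alpha\Psi_x-\Psi_t+G(q\Psi)_y,\\
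P=G\big(2(k+\Psi)z+\Psi_xz_x+z^2+\tfrac12z_x^2\big).
\end{gather*}
Condition \eqref{nostag} is used only through its consequence
\begin{equation}\label{V}
V\le-\kappa/2 .
\end{equation}

For a weight $\omega(x)$, let $\cN_\omega^2=\int\omega^2(z^2+z_x^2+w^2)$. Unmarked integrals are over $\Omega$. We use the weights
$$
h(x)=\frac{e^{\nu x}}{1+e^{3\nu(x-R)}},\qquad g(x)=e^{\nu R}\sech2\nu(x-R).
$$
Uniformly in $R$, we have $h\simeq e^{\nu x}$ for $x\le R+1$, $h\simeq g$ for $x\ge R$, $h\ge\frac12e^{-2\nu|x|}$, and $|h'|\le2\nu h$. Define
\begin{gather*}
\cN=\cN_h,\qquad \cF=\cN_g,\qquad \cM^2=\|b_y\|^2+\|q_y\|^2,\\
\cD=\cN+\cM,\qquad \cE=\cF+(e^{-\nu R}+\delta)\cD .
\end{gather*}
Thus $\cD$ is the total dissipation, $\cF$ measures the perturbation near the cutoff, and $\cE$ collects errors. Let $\|\cdot\|_j$ be the norm of $L^2(\Y;H^j_\nu)$, and introduce the weak norm
$$
\cW=\|Z\|_{-4}+\|Z_y\|_{-4}.
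$$
We write $|\cdot|_t$ for the norm of $L^2(0,t)$ and set $d=e^{\nu R}\eps$. The goal is to prove $|\cD|_t\le C_1d$.

Since $q_t=b_y+\alpha_y$, the function $m=|\alpha|+|\alpha_y|+|b_t|+|b_y|+|q_y|$ satisfies
\begin{equation}\label{source}
|\p_x^j\Sigma|+|\p_x^j\Psi_t|+|\p_x^j\Psi_y|\le Ce^{-10\nu|x|}m\quad(j\le5),\qquad \|m\|\le C(\|hz\|+\cM).
\end{equation}
Multiplying the second equation in \eqref{zeq} by $\chi$ gives
\begin{equation}\label{chiw}
\chi w=\p_x^{-1}Z_y+b_y\p_x^{-1}\psi_c+f_0,\qquad \|f_0\|_0\le C\cE,
\end{equation}
where $f_0=\p_x^{-1}(\chi'w-q\chi z_x+\chi\Psi_y-b_y\psi_c)$. Here we used $\p_q\Psi=0$ at $q=0$.

\subsection{Two monotonicity formulas}

Let $e=\frac12(z^2+z_x^2)$.

\begin{lemma}\label{lem-id}
Let $\theta(t,x)$ be smooth and bounded together with its derivatives. With $'=\p_x$,
\begin{align}
\frac d{dt}\int\theta e={}&\int\theta_te+\int\theta'\big(Ve-kz^2-\tfrac12z^3+zP-\tfrac32w^2+wGw\big)+\int\theta''wGw_x\notag\\
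&+\int qz(\theta''Gw_x-\theta'w)+\int\theta'\Psi_yGw_x\label{id}\\
&-\int\theta\big(\Psi_xe+(\Psi_{xx}-2\Psi)zz_x+w\Psi_y-z\Sigma-z_x\Sigma_x\big).\notag
\end{align}
If $\omega$ is a bounded positive weight with $|\omega'|\le2\nu\omega$, then
\begin{equation}\label{cubic}
\int\omega^2|z|\big(z^2+G(z^2+z_x^2)\big)\le C\delta\big(\cN_\omega^2+\|\omega\Psi_y\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Multiply the first equation in \eqref{zeq} by $z$ and its $x$-derivative by $z_x$. Using $G\p_x^2=G-1$, we get
$$
e_t+\p_x\big(Ve-kz^2-\tfrac12z^3+zP+zDGw_x\big)+zDw+\Psi_xe+(\Psi_{xx}-2\Psi)zz_x=z\Sigma+z_x\Sigma_x .
$$
The operator $D$ is skew-symmetric, $D\theta=-q\theta'$, and $Dz=w_x-\Psi_y$. Hence
$$
\int\theta\big(\p_x(zDGw_x)+zDw\big)=\int\theta'\big((w_x-\Psi_y)Gw_x+\tfrac12w^2+qzw\big)-\int q\theta''zGw_x+\int\theta w\Psi_y .
$$
Together with $\int\theta'w_xGw_x=\int\theta'(w^2-wGw)-\int\theta''wGw_x$, this gives \eqref{id}.

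By \eqref{Gbound} and $H^1(\R)\subset L^\infty$, the left side of \eqref{cubic} is at most
$$
C\sup_y\|\omega z\|_{L^2_x}\,\|z\|_{\cH^1}\,\cN_\omega .
$$
The second equation in \eqref{zeq} gives
$$
\tfrac12\p_y\|\omega z\|_{L^2_x}^2=-\la(\omega^2z)_x,w\ra+\la\omega^2z,qz_x-\Psi_y\ra .
$$
Since $W^{1,1}(\Y)\subset L^\infty(\Y)$, we obtain $\sup_y\|\omega z\|_{L^2_x}\le C(\cN_\omega+\|\omega\Psi_y\|)$. This proves \eqref{cubic}.
\end{proof}

The first formula controls the energy flux far ahead of the crest, where the wave is exponentially small.

\begin{lemma}\label{lem-far}
There is $\gamma_0>0$ such that, for $\theta=1+\tanh2\nu(x-X(t))$ with $X$ affine and $|\dot X|\le\gamma_0$,
\begin{equation}\label{far}
\frac d{dt}\int\theta e+\gamma\int\theta'(e+w^2)\le C\min(1,e^{-4\nu X})\,\cD^2 .
\end{equation}
Consequently,
\begin{equation}\label{estE}
|\cE|_t\le Cd+C(e^{-\nu R}+\delta)|\cD|_t .
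\end{equation}
\end{lemma}

\begin{proof}
We have $\theta'=2\nu\omega^2$ with $\omega=\sech2\nu(x-X)$, and $|\theta''|\le4\nu\theta'$. In \eqref{id}, we apply \eqref{V} to $Vz_x^2$ and expand $V$ in $Vz^2$. By \eqref{Gbound}, the term $Vz_x^2$ and the quadratic terms not involving $\Psi,\Sigma,a_t,q,\theta_t$ contribute at most
$$
-\frac\kappa4\int\theta'z_x^2-\Big(\frac{c+k}2-\frac{2k}{1-2\nu}\Big)\int\theta'z^2-\Big(\frac32-\frac{1+4\nu}{1-2\nu}\Big)\int\theta'w^2 .
$$
Both brackets are positive by \eqref{nu}. The terms with a factor $\theta_t$, $a_t$ or $q$ are absorbed when $\gamma_0$ and $\delta$ are small. By \eqref{cubic}, so are the cubic terms, up to $C\|\omega\Psi_y\|^2$.

All remaining terms contain $\Psi$ or $\Sigma$. We have
$$
(\theta+\theta')e^{-10\nu|x|}\le C\min(1,e^{-4\nu X})\,h^2 .
$$
By \eqref{source}, \eqref{Gbound} and Young's inequality, these terms are bounded by the right side of \eqref{far} plus a small multiple of $\cN_\omega^2$. This proves \eqref{far}. To obtain \eqref{estE}, take $X=R$, multiply by $e^{2\nu R}$, and integrate in time.
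\end{proof}

The second formula reduces the energy norm to the weak norm. Put $\vartheta(x)=\exp(K\tanh5\nu x)$, where $K=K(c,k,\kappa)$ is so large that
\begin{equation}\label{steep}
36\,|\Psi_x|\,\vartheta\le\kappa\,\vartheta' .
\end{equation}

\begin{lemma}\label{lem-near}
We have $|\cN|_t\le C\big(d+|\cW|_t+|\cM|_t+|\cE|_t\big)$.
\end{lemma}

\begin{proof}
Take $\theta=\vartheta\int_{-\infty}^xh^2$ in \eqref{id}. Uniformly in $R$,
$$
\theta\le Ce^{2\nu\min(x,R)},\qquad \theta'\simeq h^2,\qquad |\theta''|+\theta e^{-10\nu|x|}\le Ch^2,\qquad 36|\Psi_x|\theta\le\kappa\theta' .
$$
The coefficient of $z_x^2$ is $\frac12(V\theta'-\Psi_x\theta)\le-\frac\kappa8\theta'$, and that of $w^2$ is $-\frac32\theta'$. The term $\theta'Vz^2$ is nonpositive. Every other quadratic term has a factor $z$, $Gw$ or $Gw_x$, or a factor controlled by $m$. The cubic terms are $O(\delta\cD^2)$ by \eqref{cubic}. Young's inequality gives
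\begin{equation}\label{near}
\frac d{dt}\int\theta e+\gamma\cN^2\le C\big(\|hz\|+\|hGw\|+\|hGw_x\|+\cM\big)^2 .
\end{equation}
Split $z$ and $w$ by means of $\chi$ and $1-\chi$. By \eqref{Gbound},
$$
\|hz\|+\|hGw\|+\|hGw_x\|\le C\big(\|Z\|_0+\|\chi w\|_{-1}+\cF\big).
$$
We also have $\|Z\|_1+\|\chi w\|_0\le C\cN$, and \eqref{chiw} gives $\|\chi w\|_{-3}\le C(\cW+\cM+\cE)$. By interpolation, for every $\mu>0$,
$$
\|Z\|_0+\|\chi w\|_{-1}\le\mu\cN+C_\mu(\cW+\cM+\cE).
$$
Insert this into \eqref{near} with $\mu$ small and integrate. The claim follows since $\int\theta e\le Cd^2$ at time $0$.
\end{proof}

\subsection{The linear estimate}

Spectral stability is used only in the next lemma.

\begin{lemma}\label{lem-lin}
We have
\begin{equation}\label{Zeq}
Z_t=\A_0Z-G\p_x^{-1}Z_{yy}-\Pi\cP Z+q_yG\psi-b_{yy}G\p_x^{-1}\psi_c+f
\end{equation}
with $\|f\|_{H^{-1}(\Y;L^2_\nu)}\le C\cE$, and
$$
|\cW|_t\le C\big(|\cM|_t+\eta_1^{-1}|\cN|_t\big)+C_1\big(d+|\cE|_t\big).
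$$
\end{lemma}

\begin{proof}
With $\tilde\Psi=\Psi-\psi$, equation \eqref{zeq} reads $z_t=\A_0z-Gw_y+\Sigma+Q$, where
$$
Q=(a_t-\tilde\Psi-z)z_x-\tilde\Psi_xz-G\p_x\big(2\tilde\Psi z+\tilde\Psi_xz_x+z^2+\tfrac12z_x^2\big)+qGw_x .
$$
By \eqref{mod}, $\Sigma_0:=\alpha\psi'-b_t\psi_c+q_yG\psi=-\Pi\cP Z+q_yG\psi$. Multiplying by $\chi$ and using \eqref{chiw}, we obtain \eqref{Zeq} with
$$
f=-[\A_0,\chi]z+\p_y\big([G,\chi]w-Gf_0\big)+(\chi\Sigma-\Sigma_0)+\chi Q .
$$
The kernels of $[G,\chi]$ and $[G\p_x,\chi]$ are bounded by $Ce^{-|x-R|-|x'-R|}$. By \eqref{split}, it follows that $\|[\A_0,\chi]z\|_0+\|[G,\chi]w\|_0\le C\cF$. Next, $\|\chi\Sigma-\Sigma_0\|_0\le C(e^{-\nu R}+\delta)\|m\|$. For each $y$, \eqref{Gbound} gives
$$
\|\chi Q\|_{L^2_\nu}\le C\big(\delta+\|z\|_{H^1_x}\big)\|h(z,z_x,w)\|_{L^2_x}.
$$
Thus $\chi Q$ is $O(\delta\cN)$ in $(L^1+L^2)(\Y;L^2_\nu)\subset H^{-1}(\Y;L^2_\nu)$. This proves the bound on $f$.

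Now take the Fourier transform in $y$, and note that $\|Z(0)\|_0\le Cd$.

For $|\eta|\le\eta_0$ the generator in \eqref{Zeq} is $\A_\eta-\cP$. By Lemma \ref{lem-semi}, Duhamel's formula and Young's inequality in time, these frequencies contribute at most $C(d+|\cM|_t+|\cE|_t)$ to $|\cW|_t$. This constant is independent of small $\eta_0$.

For $|\eta|>\eta_0$ the terms with $\Pi$, $q$ and $b$ vanish. The frequencies $\eta_0<|\eta|\le\eta_1$ therefore contribute at most $C_1(d+|\cE|_t)$, again by Lemma \ref{lem-semi}.

For $|\eta|>\eta_1$ we use the generator $\A^0_\eta$ and the source $F=f+(\A_0-\A^0_0)Z$, where $\|(\A_0-\A_0^0)Z\|_0\le C\cN$. Let $\hat Z,\hat F$ be the Fourier transforms of $e^{\nu x}Z,e^{\nu x}F$ in both variables. Then $\hat Z_t=\lambda_\eta(\xi)\hat Z+\hat F$ with $\re\lambda_\eta\le-\gamma\eta^2\la\xi\ra^{-4}$, and hence
$$
|\eta|\la\xi\ra^{-4}|\hat Z|_t\le C\big(|\hat Z(0)|+|\eta|^{-1}|\hat F|_t\big).
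$$
These frequencies contribute at most $C(d+|\cE|_t+\eta_1^{-1}|\cN|_t)$.
\end{proof}

\subsection{Motion of the crest}

On the plane, $\cD$ controls the derivatives of $b$ and $q$ but not these functions themselves. Their interactions must therefore cancel in the energy estimate. We achieve this with an entropy built from the action $\cS$.

\begin{lemma}\label{lem-mod}
Let $\beta_0=E(\Psi)-E(\psi)$, $\beta=\Pi(\beta_0+\la z,M\Psi\ra)$ and $\tilde q=q-\p_y\Pi\pi_1(Z)$. Then
$$
\|\beta(t)\|+\|\tilde q(t)\|+|\cM|_t\le C\big(d+|\cE|_t+(\eta_0+\delta/\eta_0+\sqrt\delta)|\cD|_t\big).
$$
\end{lemma}

\begin{proof}
{\em Step 1: the entropy.} Since $E'>0$, we may use $(\beta_0,q)$ as coordinates on the family of oblique waves. Let $H(\beta_0,q)=\cS(\Psi)-\cS(\psi)+\frac12q^2\la\Psi,\Psi\ra$. By \eqref{oblique}, its partial derivatives are
$$
H_1(\beta_0,q)=b,\qquad H_2(\beta_0,q)=q\la\Psi,\Psi\ra .
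$$
So $H$ and its gradient vanish at the origin, and its Hessian there is ${\rm diag}(1/E',N)$.

{\em Step 2: comparison of variables.} Put $\cR=(\eta_0+\delta/\eta_0)\cD+\cE$, and write $f_1\approx f_2$ if $\|f_1-f_2\|\le C\cR$. The functions $\beta_0-E'b$ and $q\la\Psi,\Psi\ra-Nq$ vanish to second order in $(b,q)$, so their $y$-derivatives are $O(\delta\cM)$ in $L^2$. Since $\|(1-\Pi)f\|\le\eta_0^{-1}\|f_y\|$, we get
$$
\Pi\beta_0\approx\beta_0,\qquad \Pi(q\la\Psi,\Psi\ra)\approx q\la\Psi,\Psi\ra .
$$
Using also $\|\p_y\Pi f\|\le\eta_0\|f\|$, we find
$$
\beta\approx\beta_0+E'\Pi\pi_2(Z),\qquad \tilde q\approx q,\qquad \beta_y\approx E'b_y,\qquad \tilde q_y\approx q_y .
$$
From now on $H,H_1,H_2$ are evaluated at $(\beta,\tilde q)$, which is $O(\delta)$ in $L^2\cap L^\infty$. The mean value theorem and the chain rule give
\begin{equation}\label{Happrox}
H_1\approx b+\Pi\pi_2(Z),\quad H_2\approx\Pi(q\la\Psi,\Psi\ra),\quad \p_yH_1\approx b_y,\quad \p_yH_2\approx Nq_y .
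\end{equation}

{\em Step 3: the equation for $\beta$.} Pair \eqref{zeq} with $M\Psi$. The identity $\pi_2\A_0=0$, applied to the wave $\Psi$, says that
$$
\big\la(k+\Psi-c-b)z_x+\Psi_xz+G\p_x\big((2k+q^2+2\Psi)z+\Psi_xz_x\big),M\Psi\big\ra=0 .
$$
Since also $qw_x+q^2z_x=q(z_y+\Psi_y)$, we obtain
$$
\p_t\big(\beta_0+\la z,M\Psi\ra\big)=\p_y\big(q\la\Psi,\Psi\ra+\la qz-w,\Psi\ra\big)+r,
$$
where
$$
r=\la z,M\Psi_t-(q\Psi)_y\ra+\la w,\Psi_y\ra+\la(\alpha-z)z_x,M\Psi\ra+\la z^2+\tfrac12z_x^2,\Psi_x\ra .
$$
By \eqref{source}, $\|r\|_{L^1(\Y)}\le C\cD^2$. By \eqref{chiw} and \eqref{visc}, $\Pi\la qz-w,\Psi\ra\approx B_1b_y$. Hence
\begin{equation}\label{beta}
\beta_t=\p_yj_1+\Pi r,\qquad j_1\approx H_2+B_1b_y .
\end{equation}

{\em Step 4: the equation for $\tilde q$.} Apply $\Pi\pi_1$ to \eqref{Zeq}. This gives $\p_t\Pi\pi_1(Z)\approx-\Pi\pi_2(Z)+\alpha-B_2q_y$. With $j_2=a_t-\p_t\Pi\pi_1(Z)$, we get
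\begin{equation}\label{qtilde}
\tilde q_t=\p_yj_2,\qquad j_2\approx H_1+B_2q_y .
\end{equation}

{\em Step 5: the entropy estimate.} The terms $H_2\p_yH_1+H_1\p_yH_2$ form a total derivative. So \eqref{Happrox}--\eqref{qtilde} yield
\begin{align*}
\frac d{dt}\int_\Y H\,dy&=\int_\Y\big(-j_1\p_yH_1-j_2\p_yH_2+H_1\Pi r\big)dy\\
&\le-B_1\|b_y\|^2-NB_2\|q_y\|^2+C\cR(\cM+\cR)+C\delta\cD^2 .
\end{align*}
We have $H\simeq\beta^2+\tilde q^2$ and $\|\beta(0)\|+\|\tilde q(0)\|\le Cd$. Integration in time proves the lemma.
\end{proof}

\subsection{End of the proof}

Lemmas \ref{lem-near}, \ref{lem-lin} and \ref{lem-mod}, together with \eqref{estE}, give
$$
|\cD|_t\le C_1d+\Big[C(\eta_0+\eta_1^{-1})+C_1\big(e^{-\nu R}+\sqrt\delta\big)\Big]|\cD|_t .
$$
Fix $\eta_0$ and $\eta_1$, with $\eta_0<2\pi/\ell$ on a cylinder, and then $R$ and $\delta$, so that the bracket is at most $\frac12$. From now on constants may depend on these choices. Since $|\cD|_t$ is finite, $|\cD|_t\le C\eps$.

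Identity \eqref{id} with $\theta=1$ gives $\frac d{dt}\int e\le C\cD^2$, so $\|z\|_{\cH^1}\le C\eps$. Lemma \ref{lem-mod} gives $\|\beta\|+\|\tilde q\|\le C\eps$. By the definitions of $\tilde q$ and $\beta$,
$$
\|q\|\le\|\tilde q\|+C\|z\|,\qquad E'\|b\|\le\|\beta\|+C\|z\|+C\delta(\|b\|+\|q\|),
$$
where the last constant is independent of the parameters. Thus the left side of \eqref{boot} is at most $C\eps$, which is less than $\delta/2$ if $\eps_0$ is small. By continuity, \eqref{boot} holds on $[0,T)$. This proves \eqref{orb} and \eqref{decay}. The orbital bound follows from $\|\Psi-\psi\|_{\cH^1}\le C(\|b\|+\|q\|)$.

Let $T=\infty$. Integrating \eqref{far} with $X=X_0-\gamma_0t$, we get
$$
\limsup_{t\to\infty}\int_{x>-\gamma_0t/2}e\le\int\theta(0)e(0)+C\int_0^\infty\min\big(1,e^{-4\nu(X_0-\gamma_0t)}\big)\cD^2dt .
$$
The right side tends to zero as $X_0\to+\infty$, by dominated convergence. This proves the first limit in \eqref{asym}.

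On the plane, \eqref{mod} gives $|\frac d{dt}\cM^2|\le C\cD^2$. Since $\cD\in L^2(0,\infty)$, we have $\cM\to0$, and so $\|b\|_{L^\infty}^2+\|q\|_{L^\infty}^2\le C\eps\cM\to0$.

On a cylinder, $\Pi$ is the mean in $y$, so $q=0$ and $\beta_t=\Pi r\in L^1(0,\infty)$. Hence $\beta$ converges. Since $\Pi\la z,M\Psi\ra\to0$, so do $\beta_0$ and $b$. This proves \eqref{asym}. \qed

\section{Proof of Theorem \ref{th-verify}}\label{sec5}

\subsection{Preliminary results}

Differentiating $\|f\|_{H^j_x}^2$ in $y$ gives
\begin{equation}\label{trace}
\sup_y\|f\|_{H^j_x}^2\le C\|f\|_{\cH^{2j+1}}\big(\|f\|+\|f_y\|_{\cH^{-1}}\big).
\end{equation}
We also use the conservation of the renormalized Hamiltonian
\begin{equation}\label{ham}
\int_\Y\big(\cS(\psi+v)-\cS(\psi)\big)dy+\tfrac12\|W\|^2 .
\end{equation}
In the moving frame, $v_t=-G\p_x\cS'-GW_y$, where $\cS'=\cS'(\psi+v)\in L^2(\Omega)$. So the first term of \eqref{ham} has derivative $-\int\cS'GW_y$. The second has derivative $\int\cS'GW_y$. To see this, project onto $|\xi|\ge1/n$, $|\eta|\le n$, integrate in time, and let $n\to\infty$.

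\begin{lemma}\label{lem-local}
Data $v(0),W(0)\in H^\infty(\Omega)$ with $W_x=v_y$ give a local solution with $v,W\in H^\infty(\Omega)$. It continues as long as $v$ and $v_x$ stay bounded.
\end{lemma}

\begin{proof}
The multiplier $G\p_x^{-1}\p_y^2$ is skew-adjoint on every Sobolev space. As in \cite{GLLY}, the energy method for transport equations, in the norms $\|v\|_{H^s}+\|v_x\|_{H^s}$, gives a smooth solution that persists while $v$, $\nabla v$ and $v_{xx}$ are bounded. All other terms of the equation are $x$-derivatives, so Duhamel's formula gives $W\in H^\infty$.

Suppose that $v$ and $v_x$ are bounded on a finite time interval. The one-dimensional commutator estimates, integrated in $y$, bound $v$ in every $\cH^j$. Then \eqref{ham} bounds $\|W\|$, and \eqref{trace} bounds every $\p_x^jv$ in $L^\infty$. The function $v_y$ solves the linearized equation, so it is bounded in every $\cH^j$. The function $v_{yy}$ solves the same equation with a source quadratic in $v_y$. By \eqref{trace}, this source is $O(1+\|v_{yy}\|^{1/2})$ in $\cH^j$. Hence $v_{yy}$ is bounded in $\cH^j$, and $v_y$ is bounded in $L^\infty$.
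\end{proof}

In both cases of the theorem, consider a time interval starting at $0$ on which
\begin{equation}\label{boot2}
0\le u\le c-k .
\end{equation}
Theorem \ref{th-main} applies there with $\kappa=k$. The functional $\cS$ is translation invariant, $\cS'(\psi)=0$, and $u$ is bounded. By the orbital bound, the first term of \eqref{ham} is therefore $O(\eps_1^2)$. Hence $\|W\|\le C\eps_1$, and \eqref{zeq} gives $\|z_y\|_{\cH^{-1}}\le C\eps_1$. By \eqref{trace},
\begin{equation}\label{supy}
\sup_y\|z\|_{L^2_x}^2\le C\eps_1^2,\qquad \|z\|_{L^\infty}^2+\|z_x\|_{L^\infty}^2\le C\eps_1\|z\|_{\cH^5}.
\end{equation}
At $t=0$ these bounds hold without \eqref{boot2}. Since $k\le\phi\le c-2k$, a continuity argument reduces the theorem to the bound $\|z\|_{L^\infty}\le k/2$, together with a bound on $z_x$ in case (ii).

\subsection{One-sided bounds on the slope}

For $f\in H^1(\R)$ we have $f^3(x)=3\int_{-\infty}^xf^2f'=-3\int_x^\infty f^2f'$. So either of the bounds $f'\le A$, $f'\ge-A$ implies $\|f\|_{L^\infty}^3\le3A\|f\|_{L^2}^2$. Apply this to $z$ with $A=\tau\eps_1^{-2}+C$. By \eqref{supy}, $\|z\|_{L^\infty}^3\le C\tau$. This proves (i) for small $\tau$.

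\subsection{Smooth perturbations}

The functions $\tilde z=\p_x^4z$ and $\tilde w=\p_x^4w$ satisfy
$$
\tilde z_t+V\tilde z_x+2kG\tilde z_x+GD\tilde w=\p_x^4\Sigma+f_1+f_2,\qquad \tilde w_x=D\tilde z+\p_x^4\Psi_y,
$$
where
\begin{align*}
f_1&=-[\p_x^4,\Psi]z_x-\p_x^4(\Psi_xz)-G\p_x^5(2\Psi z+\Psi_xz_x),\\
f_2&=-[\p_x^4,z]z_x-G\p_x^5\big(z^2+\tfrac12z_x^2\big).
\end{align*}
Put $A=\|z\|_{L^\infty}+\|z_x\|_{L^\infty}$ and $\omega=\sech5\nu x$, so that $\vartheta'\simeq\omega^2$ and $\omega\le Ch$. The Leibniz rule, \eqref{Gbound} and the Gagliardo--Nirenberg inequalities in $x$ give
$$
\|\omega^{-1}f_1\|+\|\omega^{-1}(\p_xf_1+4\Psi_x\tilde z_x)\|\le C\|\omega z\|_{\cH^4},\qquad \|f_2\|_{\cH^1}\le CA\|z\|_{\cH^5}.
$$
Repeat the computation of Lemma \ref{lem-id} for $\tilde e=\frac12(\tilde z^2+\tilde z_x^2)$ with the weight $\vartheta$. Up to $O(A)$, the coefficient of $\tilde z_x^2$ is $\frac12V\vartheta'-\frac92\Psi_x\vartheta$. By \eqref{V} and \eqref{steep}, this is at most $-\frac\kappa8\vartheta'$. The coefficient of $\tilde w^2$ is $-\frac32\vartheta'$. Hence
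$$
\frac d{dt}\int\vartheta\tilde e+\gamma\big(\|\omega\tilde z_x\|^2+\|\omega\tilde w\|^2\big)\le C\big(\|\omega z\|_{\cH^4}^2+\|\omega w\|_{\cH^3}^2+\cD^2+A\|z\|_{\cH^5}^2\big).
$$
By interpolation, the first two terms on the right are absorbed up to $C\cN^2$. Integrating in time and using $|\cD|_t\le C\eps_5$, \eqref{orb} and \eqref{supy}, we obtain
$$
\|z(t)\|_{\cH^5}^2\le C\eps_5^2+C\eps_5^{1/2}\int_0^t\|z\|_{\cH^5}^{5/2}\,dt' .
$$
For small $\tau$, this gives $\|z\|_{\cH^5}\le C\eps_5$ for $t\le\tau/\eps_5$, and then $A\le C\eps_5$. So \eqref{boot2} persists, and Lemma \ref{lem-local} continues the solution up to that time. This proves (ii). \qed

\section{Conclusion}\label{sec6}

A spectrally stable line solitary wave of the CH-KP equation is nonlinearly stable in the energy norm, on the plane and on cylinders, as long as the solution exists and the fluid velocity stays below the wave speed by a fixed margin. This answers the nonlinear stability question of \cite{GLP} for flows without stagnation. It also covers waves of every amplitude on narrow cylinders.

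Three questions remain. The first is whether \eqref{nostag} persists for all time for small smooth localized perturbations. The conserved quantities do not control the $L^\infty$ norm, so this appears to require a global dispersive analysis of the radiation behind the wave. The second is whether weak solutions exist after breaking and remain close to the wave. The third is to determine exactly which speeds and periods satisfy Definition \ref{def-S}. By Lemma \ref{lem-evans}, this is a question about the explicit ordinary differential equation \eqref{normal}.

\begin{thebibliography}{99}

\bibitem{APS} J.C. Alexander, R.L. Pego, and R.L. Sachs, ``On the transverse instability of solitary waves in the Kadomtsev--Petviashvili equation'', Phys. Lett. A {\bf 226} (1997) 187--192.

\bibitem{BCM} J. Bae, S. Cuccagna, and M. Maeda, ``Conditional asymptotic stability of solitary waves of the Euler--Poisson system on the line'', arXiv:2603.05334.

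\bibitem{dBM} A. de Bouard and Y. Martel, ``Non existence of $L^2$-compact solutions of the Kadomtsev--Petviashvili II equation'', Math. Ann. {\bf 328} (2004) 525--544.

\bibitem{Bur} S.P. Burtsev, ``Damping of soliton oscillations in media with a negative dispersion law'', Sov. Phys. JETP {\bf 61} (1985) 270--274.

\bibitem{CH} R. Camassa and D.D. Holm, ``An integrable shallow water equation with peaked solitons'', Phys. Rev. Lett. {\bf 71} (1993) 1661--1664.

\bibitem{Chen} R.M. Chen, ``Some nonlinear dispersive waves arising in compressible hyperelastic plates'', Int. J. Eng. Sci. {\bf 44} (2006) 1188--1204.

\bibitem{CFWX} R.M. Chen, L. Fan, X. Wang, and R. Xu, ``Spectral analysis of periodic $b$-KP equation under transverse perturbation'', arXiv:2401.07460.

\bibitem{CJ} R.M. Chen and J. Jin, ``Transverse instability of the CH-KP-I equation'', arXiv:2104.10825.

\bibitem{CLLW} R.M. Chen, Y. Lan, Y. Liu, and Z. Wang, ``Asymptotic stability of smooth solitons and multi-solitons for the Camassa--Holm equation'', arXiv:2601.17793.

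\bibitem{C01} A. Constantin, ``On the scattering problem for the Camassa--Holm equation'', Proc. R. Soc. Lond. A {\bf 457} (2001) 953--970.

\bibitem{CE} A. Constantin and J. Escher, ``Wave breaking for nonlinear nonlocal shallow water equations'', Acta Math. {\bf 181} (1998) 229--243.

\bibitem{CS} A. Constantin and W.A. Strauss, ``Stability of the Camassa--Holm solitons'', J. Nonlinear Sci. {\bf 12} (2002) 415--422.

\bibitem{EM} K. El Dika and L. Molinet, ``Exponential decay of $H^1$-localized solutions and stability of the train of $N$ solitary waves for the Camassa--Holm equation'', Phil. Trans. R. Soc. A {\bf 365} (2007) 2313--2331.

\bibitem{EN} K.-J. Engel and R. Nagel, {\em One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{GLP} A. Geyer, Y. Liu, and D.E. Pelinovsky, ``On the transverse stability of smooth solitary waves in a two-dimensional Camassa--Holm equation'', J. Math. Pures Appl. {\bf 188} (2024) 1--25.

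\bibitem{GLLY} G. Gui, Y. Liu, W. Luo, and Z. Yin, ``On a two-dimensional nonlocal shallow-water model'', Adv. Math. {\bf 392} (2021) 108021.

\bibitem{J} R.S. Johnson, ``On solutions of the Camassa--Holm equation'', Proc. R. Soc. Lond. A {\bf 459} (2003) 1687--1708.

\bibitem{KP} B.B. Kadomtsev and V.I. Petviashvili, ``On the stability of solitary waves in weakly dispersing media'', Sov. Phys. Dokl. {\bf 15} (1970) 539--541.

\bibitem{KMM} M. Kowalczyk, Y. Martel, and C. Mu\~noz, ``Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes'', J. Eur. Math. Soc. {\bf 24} (2022) 2133--2167.

\bibitem{MM} Y. Martel and F. Merle, ``Asymptotic stability of solitons for subcritical generalized KdV equations'', Arch. Ration. Mech. Anal. {\bf 157} (2001) 219--254.

\bibitem{MZ} C. Mascia and K. Zumbrun, ``Stability of large-amplitude shock profiles of general relaxation systems'', SIAM J. Math. Anal. {\bf 37} (2005) 889--913.

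\bibitem{Mie} A. Mielke, ``On the energetic stability of solitary water waves'', Phil. Trans. R. Soc. A {\bf 360} (2002) 2337--2358.

\bibitem{M1} T. Mizumachi, ``Stability of line solitons for the KP-II equation in $\R^2$'', Mem. Amer. Math. Soc. {\bf 238} (2015), no. 1125.

\bibitem{M2} T. Mizumachi, ``Stability of line solitons for the KP-II equation in $\R^2$, II'', Proc. Roy. Soc. Edinburgh A {\bf 148} (2018) 149--198.

\bibitem{MS} T. Mizumachi and Y. Shimabukuro, ``Stability of Benney--Luke line solitary waves in 2 dimensions'', SIAM J. Math. Anal. {\bf 52} (2020) 4238--4283.

\bibitem{MT} T. Mizumachi and N. Tzvetkov, ``Stability of the line soliton of the KP-II equation under periodic transverse perturbations'', Math. Ann. {\bf 352} (2012) 659--690.

\bibitem{PW92} R.L. Pego and M.I. Weinstein, ``Eigenvalues, and instabilities of solitary waves'', Phil. Trans. R. Soc. A {\bf 340} (1992) 47--94.

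\bibitem{PW94} R.L. Pego and M.I. Weinstein, ``Asymptotic stability of solitary waves'', Comm. Math. Phys. {\bf 164} (1994) 305--349.

\bibitem{RS1} F. Rousset and C. Sun, ``Transverse linear stability of one-dimensional solitary gravity water waves'', arXiv:2402.11115.

\bibitem{RS2} F. Rousset and C. Sun, ``Transverse asymptotic stability of line solitary waves for the ionic Euler--Poisson system'', arXiv:2507.23572.

\end{thebibliography}

\end{document}
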